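\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Constructing rational curves in $\PP^2$]
{Constructing rational curves in $\PP^2$ in polynomial time via tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
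\maketitle
\tableofcontents

\section*{Introduction.}

The program of Gross and Siebert \cite{GS} proposes that a single collection of
piecewise linear objects should account both for the holomorphic curves on a
variety and for the periods of its mirror. Gross \cite{Gr} carried this out for
$\PP^2$, by showing that the period integrals of the mirror are generating
functions for tropical curves. The equality of tropical and classical counts is
due to Mikhalkin \cite{Mi}, and in higher dimension to Nishinou and Siebert
\cite{NS}. Thus the number $N_d$ of rational plane curves of degree $d$ through
$3d-1$ points is well understood from both sides.

The curves themselves are another matter. A correspondence theorem matches
tropical curves with algebraic ones only when the points are close to a
degenerate limit. For any other points it gives the number of curves, and
nothing more. One can look for the curves by elimination, as in \cite{GLS},
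but this treats all of them at once, and $\log N_d\sim 3d\log d$. So it is
natural to ask: does tropical geometry give access to an individual curve
through given points, at a cost polynomial in the cost of writing it down?

We show that it does. The main theorem is stated at the end of \S 3. Together
with the results leading to it, it says the following, with $n=3d-1$.
\begin{enumerate}
\item The $N_d$ tropical curves, equipped with phases, can be sampled uniformly
in polynomial time. Each can be converted, in polynomial time, into the
corresponding algebraic curve through the integer points $(j,n^{10dj})$,
$1\le j\le n$.
\item Given \emph{any} $n$ points in general position with coordinates in
$\QQ(i)$, a randomized algorithm computes one of the $N_d$ rational curves
through them to $k$ bits, in time polynomial in $d$, $k$ and the bit length of
the points. The curve is distributed almost uniformly among the $N_d$
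possibilities.
\end{enumerate}
The bound in (2) is a worst case bound. It involves no condition number and no
average over the points. Points in special position are handled after a
perturbation of size $2^{-k}$.

The main idea is as follows. Move the points along a line from the configuration
in (1) to the given one. The curves through the moving points form a Riemann
surface with $N_d$ sheets over the line. It has a huge number of branch points,
but Kontsevich's recursion implies that there are only polynomially many
\emph{per sheet}. Hence, over most sectors of inverse polynomial angle, most
sheets do not branch at all. A height estimate shows in the same way that, on
most sheets, the coordinates and the inverse Jacobian are at most singly
exponential. For Newton's method this would only guarantee steps of
exponentially small length. For analytic continuation it is enough, since there
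the length of a step depends only on the radius of convergence, while the size
of the function enters through its logarithm. To use a statement about most
sheets one must start on a random sheet, and this is what tropical geometry
provides.

Solving equations by deforming from a combinatorial limit is an old idea; see
the homotopies of Huber and Sturmfels \cite{HS} and of Huber, Sottile and
Sturmfels \cite{HSS}. Predictors of high order, with steps governed by the
nearest singularity, are also used in practice \cite{TVV}. The polynomial bounds
of Beltr\'an and Pardo \cite{BP} and Lairez \cite{La} for Smale's seventeenth
problem, which build on Shub and Smale \cite{SS}, are averages over all dense
systems of given degrees. They say nothing about our systems, which lie in the
discriminant of that space. The new point here is to fix the system and to
average over its solutions, by means of the Riemann--Hurwitz formula and
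heights. This part of the argument is Theorem \ref{transport}, which makes no
reference to curves.

We should say plainly what is not done. This paper does not advance the
conjectural picture for Calabi--Yau manifolds which motivates \cite{Gr}. It
treats only genus zero and only $\PP^2$, and we make no attempt to obtain a
practical exponent.

In \S 1 we write down the equations and extract the inequality we need from
Kontsevich's recursion. Tropical curves are sampled in \S 2 and lifted in \S 3.
The height estimate is proved in \S 4, and \S 5 completes the proof.

\section{Rational curves in $\PP^2$}

Fix $d\ge2$ and put $n=3d-1$. Let $\Mbar=\Mbar_{0,n}(\PP^2,d)$ be the space of
stable maps. It is irreducible and projective of dimension $2n$, and the
evaluation map
\[
\ev:\Mbar\rightarrow(\PP^2)^n
\]
has degree $N_d$; see \cite{FP}. Let $\shM\subseteq\Mbar$ be the open set of
maps which have smooth domain and send the marked points into the affine plane
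$\{(1:x:y)\}$.

The domain of a map in $\shM$ has a unique coordinate $z$ in which the first
three marked points are $z_1=0$, $z_2=1$, $z_3=\infty$. The map is then given by
a unique triple $(f_0,f_1,f_2)$ of polynomials of degree at most $d$, without
common zero on $\PP^1$, such that $f_0(0)=1$. Here the value of $f_l$ at $\infty$
means its coefficient of $z^d$. We identify the map with the vector
\[
u=(\hbox{coefficients of $f_0,f_1,f_2$};\ z_4,\ldots,z_n)\in\CC^{6d-1}.
\]
Thus $\shM$ is an open subset of a hyperplane. For a configuration
$P=((x_j,y_j))_{1\le j\le n}$, the fibre of $\ev$ in $\shM$ is cut out by the
square system
\begin{equation}
\label{system}
E_P:\qquad f_0(0)=1,\qquad f_1(z_j)=x_jf_0(z_j),\qquad f_2(z_j)=y_jf_0(z_j)
\qquad(1\le j\le n).
\end{equation}
Since $f_0(z_j)\ne0$ on $\shM$, the map $\ev$ is \'etale at a point of this fibre
exactly when the Jacobian determinant of $E_P$ is non-zero there.

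\begin{definition}
A configuration $P$ is \emph{general} if $\ev^{-1}(P)$ consists of $N_d$ points
of $\shM$, at each of which $\ev$ is \'etale.
\end{definition}

This is a non-empty Zariski open condition.

\begin{lemma}
\label{generallemma}
If $\ev^{-1}(P)$ contains $N_d$ points of $\shM$ at which $\ev$ is \'etale, then
$P$ is general.
\end{lemma}

\proof
These points extend to $N_d$ disjoint sections over a neighbourhood $U$ of $P$.
The sections exhaust the fibre over each general configuration in $U$. As
$\Mbar$ is irreducible, such fibres are dense in $\ev^{-1}(U)$. So the sections
exhaust $\ev^{-1}(P)$ as well.
\qed

\medskip

For $j\ge4$, the cross-ratio $z_j$ extends to the morphism
$\Mbar\rightarrow\Mbar_{0,4}=\PP^1$ which remembers only the marked points
$1,2,3,j$. Let $H_l$ be the pull-back of the class of a line under the $l$-th
evaluation map. The next lemma says that a cross-ratio does not vary much, per
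curve, when one of the points moves along a line.

\begin{lemma}
\label{degreelemma}
For all $j\ge 4$ and all $l$,
\[
\int_{\Mbar} z_j^*[pt]\cdot H_l\cdot\prod_{l'\ne l}H_{l'}^2\le 18\,d\,N_d.
\]
\end{lemma}

\proof
For positive $d_1,d_2$ with $d_1+d_2=d$, put
\[
S(d_1,d_2)=\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}.
\]
Represent $[pt]$ by a boundary point of $\Mbar_{0,4}$ and apply the splitting
axiom. A component of degree zero carries two of the four marked points. Their
constraints have total codimension at least three, so such splittings contribute
nothing. In a splitting of degrees $(d_1,d_2)$, the $3d-2$ point conditions
divide into $3d_1-1$ and $3d_2-1$. The node gives a factor $d_1d_2$, and the line
gives a factor $d_1$ or $d_2$. So the integral is at most $d\sum S(d_1,d_2)$.

Kontsevich's recursion \cite{KM}, symmetrized in $d_1$ and $d_2$ as in \cite{DI},
reads
\[
N_d=\frac{1}{6(d-1)}\sum_{d_1+d_2=d}
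\Big(d_1d_2-\frac{2(d_1-d_2)^2}{3d-2}\Big)S(d_1,d_2).
\]
The expression in parentheses is at least $(d-1)-\frac23(d-2)\ge\frac13(d-1)$.
Hence $\sum S(d_1,d_2)\le 18N_d$.
\qed

\medskip

We finish with our conventions on computation. Time is measured in bit
operations. A randomized algorithm may draw a uniformly distributed integer from
a given range. Vectors carry the maximum norm, and to compute a vector \emph{to
$b$ bits} means to find a vector over $\QQ(i)$ within $2^{-b}$ of it. A quantity
is \emph{polynomially bounded} if it is at most a fixed polynomial in the
parameters of the statement being proved.

\section{Tropical geometry}

When the points are stretched in the vertical direction, a tropical curve through
them breaks into $d$ nearly horizontal pieces, called floors, joined by vertical
edges. Each floor and each vertical edge contains one of the points. Following
Brugall\'e and Mikhalkin \cite{BM}, we record this as follows.

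\begin{definition}
A \emph{floor diagram} of degree $d$ is a tree with $d$ vertices, called
\emph{floors}, $d-1$ bounded edges and $d$ unbounded edges, called \emph{legs}.
Each edge $e$ has a positive integer weight $w(e)$, equal to $1$ for a leg. The
$n$ floors and edges are together called \emph{elements}, and they carry distinct
labels $x_c\in\{1,\ldots,n\}$. We require:
\begin{enumerate}
\item The label of a bounded edge lies between the labels of its endpoints. The
label of a leg is smaller than that of its floor.
\item For an edge $e$ at a floor $V$, put $w(V,e)=w(e)$ if $x_e<x_V$ and
$w(V,e)=-w(e)$ otherwise. Then $\sum_{e}w(V,e)=1$ for each $V$.
\end{enumerate}
A \emph{phased diagram} is a floor diagram together with a residue
$\nu(V,e)\in\ZZ/w(e)\ZZ$ for every edge $e$ and every endpoint $V$ of $e$.
\end{definition}

A floor diagram underlies $\prod_e w(e)^2$ phased diagrams, and this is its usual
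multiplicity. So Mikhalkin's theorem takes the following form.

\begin{theorem}[\cite{BM}, see also \cite{FM}]
\label{BMtheorem}
There are exactly $N_d$ phased diagrams of degree $d$, up to isomorphism.
\end{theorem}

\begin{example}
For $d=2$ there is one diagram. Two legs, labelled $1$ and $2$, are attached to a
floor labelled $3$. This is joined by an edge of weight one, labelled $4$, to a
floor labelled $5$.
\end{example}

Removing a floor $V$ cuts a diagram into \emph{branches}, one for each edge $e$
at $V$. Summing condition (2) over the floors of a branch gives
\begin{equation}
\label{weightformula}
w(V,e)=\#\{\hbox{legs in the branch of $e$}\}-\#\{\hbox{floors in the branch of $e$}\}.
\end{equation}
In particular $w(e)\le d$ and $\sum_e|w(V,e)|\le 2d$. Branches play here the role
which tropical disks play in \cite{Gr}: they can be counted recursively, and
curves are assembled from them.

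\begin{proposition}
\label{sampler}
A uniformly distributed phased diagram of degree $d$ can be generated in time
polynomial in $d$.
\end{proposition}

\proof
We regard a labelling as a total order on the elements. Let $T(w,a,b)$ be the
number of phased branches at a floor $V$ with $w(V,e)=w$, having $a$ elements
below $V$ and $b$ elements above $V$. Let $F(v,a,b)$ be the number of unordered
collections of phased branches at $V$, ordered jointly, with $\sum w(V,e)=v$,
having $a$ elements below $V$ and $b$ above. We impose (1) throughout, and (2) at
every floor other than $V$.

We have $F(v,0,0)=\delta_{v,0}$. Splitting off the branch which contains the
lowest element gives, for $a\ge1$,
\[
F(v,a,b)=\sum_{w,a',b'}\binom{a-1}{a'-1}\binom{b}{b'}\,T(w,a',b')\,F(v-w,a-a',b-b'),
\]
and, for $b\ge1$,
\[
F(v,0,b)=\sum_{w,b'}\binom{b-1}{b'-1}\,T(w,0,b')\,F(v-w,0,b-b').
\]
A branch is either a leg, or a bounded edge $e$ leading to a floor $W$. In the
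second case the other branches at $W$ form a collection with $v=1+w$. There are
$w^2$ choices of residues on $e$, and $e$ may be inserted anywhere between $W$ and
$V$. Thus
\[
T(w,a,b)=\delta_{(w,a,b),(1,1,0)}+w^2\sum_{a'+b'=a+b-2}g\cdot F(1+w,a',b'),
\]
where $g=\max(0,b'-b+1)$ if $w>0$ and $g=\max(0,a'-a+1)$ if $w<0$. Finally,
$\sum_{a+b=n-1}F(1,a,b)$ counts phased diagrams of degree $d$ with a chosen
floor.

By \eqref{weightformula}, only indices of absolute value at most $n$ occur. So
the tables have polynomially many entries, each with polynomially many bits. All
terms in the recursions are non-negative, and each counts an explicit set of
choices. We may therefore run the recursions backwards, choosing each term with
probability proportional to its value. This is the standard recursive method
\cite{FZV}. It gives a uniform diagram with a chosen floor, and every diagram has
$d$ floors.
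\qed

\section{An effective correspondence and the main theorem}

Let $P^0$ be the configuration of the $n$ points $(j,n^{10dj})$, $1\le j\le n$. For
an element $c$ of a floor diagram we write $y_c=n^{10dx_c}$, so that the points of
$P^0$ are the $(x_c,y_c)$.

\begin{theorem}
\label{lifting}
The configuration $P^0$ is general. There is a bijection $\shD\mapsto u(\shD)$
from phased diagrams to $\ev^{-1}(P^0)$, and $u(\shD)$ can be computed to $b$ bits
in time polynomial in $d$ and $b$.
\end{theorem}

\proof
Fix a phased diagram $\shD$, and put $\rho=1/(100d)$, $\delta=1/(800d)$.

\medskip
\emph{Step 1. A family of curves.} We introduce a parameter $a_c$ for each
element $c$, a parameter $b_V\ne0$ for each floor $V$, and a parameter
$\alpha_{V,e}\ne0$ for each edge $e$ at $V$. Assume that
\begin{equation}
\label{range}
|a_c-x_c|<\rho,\qquad|\alpha_{V,e}|<\delta.
\end{equation}
Take one copy of $\PP^1$, with a coordinate $\zeta_V$ for each floor. The
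coordinates are related by
\[
(\zeta_V-a_e)(\zeta_W-a_e)=\alpha_{V,e}\,\alpha_{W,e}
\]
whenever $e$ joins $V$ and $W$. As $\shD$ is a tree, these relations are
consistent. On this $\PP^1$ we have the following \emph{special points}.
\begin{itemize}
\item For a floor $V$, the points $p_V$, where $\zeta_V=\infty$, and $q_V$, where
$\zeta_V=a_V$.
\item For an edge $e$ at $V$, the point $q_e$, where $\zeta_V=a_e+\alpha_{V,e}$.
For a bounded edge, both endpoints give the same point.
\item For a leg $e$ at $V$, the point $o_e$, where $\zeta_V=a_e$.
\end{itemize}
Suppose $e$ joins $V$ and $W$, and let $q\ne q_e$ be a special point belonging to
the branch of $e$ at $V$. Then
\begin{equation}
\label{near}
|\zeta_V(q)-a_e|\le2|\alpha_{V,e}\,\alpha_{W,e}|.
\end{equation}
Indeed, by induction on the size of the branch, $\zeta_W(q)$ is either $\infty$ or
within $\delta$ of $a_c$ for some $c\ne e$. So $|\zeta_W(q)-a_e|\ge1/2$, which
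gives \eqref{near}. It follows that the special points are distinct.

Define rational functions
\[
X=\sum_V\zeta_V-\sum_{e\ \mathrm{bounded}}a_e,\qquad
Y_V=b_V\,\frac{\prod_{e\ \mathrm{leg}}(\zeta_V-\zeta_V(o_e))}
{\prod_{W\ne V}(\zeta_V-\zeta_V(p_W))}.
\]
The poles of $X$ are the $d$ points $p_V$, and they are simple. Each $Y_V$ has
divisor $\sum o_e-\sum p_W$, so the $Y_V$ are proportional to one another. We
will solve the equations
\begin{equation}
\label{interpolation}
X(q_c)=x_c,\qquad Y_V(q_V)=y_V,\qquad Y_V(q_e)=y_e\quad\hbox{for $e$ at $V$}.
\end{equation}
The last of these forces $Y_V=Y_W$ for adjacent floors, so that all the $Y_V$
equal one function $Y$. Then $(1:X:Y)$ is a map of degree $d$. Marked by the
points $q_c$, it lies in $\shM\cap\ev^{-1}(P^0)$.

\medskip
\emph{Step 2. Estimates.} Fix $V$, and let $c$ be $V$ or an edge at $V$. For
$W\ne V$, let $e(W)$ be the edge at $W$ leading towards $V$. Then
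\[
X=\zeta_V+\sum_{W\ne V}(\zeta_W-a_{e(W)}).
\]
By \eqref{near}, each term of the sum is at most $2\delta^2$ at $q_c$, unless
$c=e(W)$, in which case it is less than $\delta$. Hence
\begin{equation}
\label{Xestimate}
|X(q_c)-a_c|\le2\delta+2d\delta^2<4\delta=\rho/2.
\end{equation}

Next, $Y_V$ has fewer than $2d$ linear factors. By \eqref{near}, a factor coming
from the branch of an edge $e'$ takes at $q_c$ the value
$(\zeta_V(q_c)-a_{e'})(1+\eta)$, with $|\eta|\le2\delta$. If $e'=c$, then
$\zeta_V(q_c)-a_{e'}=\alpha_{V,c}$. Otherwise it equals $(x_c-x_{e'})(1+\eta')$, with
$|\eta'|\le2\rho+\delta$. Put
\[
R_{V,c}=\prod_{e'\ \mathrm{at}\ V,\ e'\ne c}(x_c-x_{e'})^{w(V,e')}.
\]
Using \eqref{weightformula}, we obtain
\begin{equation}
\label{Yestimate}
Y_V(q_V)=b_VR_{V,V}\exp(\theta_{V,V}),\qquad
Y_V(q_e)=b_V\,\alpha_{V,e}^{w(V,e)}R_{V,e}\exp(\theta_{V,e}).
\end{equation}
Here the $\theta_{V,c}$ are holomorphic functions of the parameters, and
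\[
|\theta_{V,c}|\le 4d(2\rho+3\delta)<1/8.
\]

\medskip
\emph{Step 3. Solving the equations.} Define leading values by
\[
b_V^0=\frac{y_V}{R_{V,V}},\qquad
(\alpha_{V,e}^0)^{w(V,e)}=\frac{y_eR_{V,V}}{y_VR_{V,e}}.
\]
The second equation has $w(e)$ roots, and we use the residue $\nu(V,e)$ to select
one. We have $|R_{V,c}|^{\pm1}\le n^{2d}$, and $w(V,e)>0$ exactly when $y_e<y_V$.
Therefore $|\alpha^0_{V,e}|^{w(e)}\le n^{4d-10d}$, and so $|\alpha^0_{V,e}|\le n^{-6}$.
Write
\[
a_c=x_c+\xi_c,\qquad b_V=b_V^0\exp(\gamma_V),\qquad
\alpha_{V,e}=\alpha^0_{V,e}\exp(\lambda_{V,e}),
\]
and let $\Delta$ be the polydisc $|\xi_c|<\rho$, $|\gamma_V|<1/2$,
$|\lambda_{V,e}|<1/2$. Since $2n^{-6}\le\delta$, condition \eqref{range} holds on
$\Delta$. By \eqref{Yestimate}, the equations \eqref{interpolation} hold provided
\begin{equation}
\label{fixedpoint}
\xi_c=a_c-X(q_c),\qquad\gamma_V=-\theta_{V,V},\qquad
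\lambda_{V,e}=\frac{\theta_{V,V}-\theta_{V,e}}{w(V,e)}.
\end{equation}
By Step 2, the right-hand sides define a holomorphic map
$\Delta\rightarrow\frac12\Delta$. By the Schwarz--Pick lemma, such a map contracts
the Kobayashi distance of $\Delta$ by a factor $1/2$. So it has a unique fixed
point, and we let $u(\shD)$ be the resulting curve.

If the values $(x_c,y_c)$ in \eqref{interpolation} are perturbed, the map changes
by a small constant, and its fixed point moves holomorphically. So $\ev$ has a
local section through $u(\shD)$, and is therefore \'etale there.

\medskip
\emph{Step 4. Recovering the diagram.} The poles of $X$ correspond to the floors.
The polar part of $X$ at $p_V$ determines $\zeta_V$ up to an additive constant.
Call two marked points equivalent if their values of $\zeta_V$ differ by less than
$1/2$. By \eqref{near}, the classes are $\{V\}$ and the branches at $V$. The
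classes with one element are $V$ and its legs, and among these $V$ has the largest
label.

Thus $u(\shD)$ determines the labels of the floors, and the branches at each
floor. An edge is attached to $V$ exactly when no other floor separates it from
$V$, so we recover the labelled tree. The weights follow from
\eqref{weightformula}. Finally, if $e$ joins $V$ and $W$, then
$\alpha_{V,e}=\zeta_V(q_e)-\zeta_V(p_W)$. By \eqref{fixedpoint} we have
$|\lambda_{V,e}|<1/(4w(e))$, so $\alpha_{V,e}$ determines $\nu(V,e)$.

Hence $\shD\mapsto u(\shD)$ is injective. By Theorem \ref{BMtheorem} and Lemma
\ref{generallemma}, it is bijective and $P^0$ is general.

\medskip
\emph{Step 5. Computation.} The numbers $b_V^0$ and $\alpha^0_{V,e}$ have
polynomially bounded logarithms. So the map in \eqref{fixedpoint} can be
evaluated to $b$ bits in polynomial time. Iterating it with rounding gives the
fixed point to $b$ bits in polynomial time.

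It remains to change coordinates. Any two special points are separated in a
suitable coordinate $\zeta_V$ by at least $1/2$, or, in the case of $q_e$ and $o_e$,
by $|\alpha_{V,e}|$. The coordinates are related by products of fewer than $d$
matrices, each with entries $O(n^2)$ and determinant $\pm\alpha_{V,e}\alpha_{W,e}$.
So in every $\zeta_V$, the chordal distances between special points are at least
$2^{-M}$, with $M$ polynomially bounded. Passing to the coordinate $z$, clearing
the denominators of $X$ and $Y$, and dividing by $f_0(0)$ therefore loses only
polynomially many bits.
\qed

\medskip

We can now state the main theorem, which is proved in \S 5.

\begin{theorem}
\label{maintheorem}
There is a randomized algorithm with the following properties. Its input consists
of $d\ge2$, a general configuration $P$ of $3d-1$ points with coordinates in
$\QQ(i)$, an integer $k\ge1$, and $\eps\in(0,1)$.
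\begin{enumerate}
\item Its running time is polynomial in $d$, $k$, $1/\eps$ and the bit length of
$P$.
\item Its random choices determine a curve $u\in\ev^{-1}(P)$, which is uniformly
distributed among the $N_d$ rational curves of degree $d$ through $P$.
\item With probability at least $1-\eps$, it computes $u$ to $k$ bits.
\end{enumerate}
\end{theorem}

Through special points there may be no irreducible curve, or infinitely many. In
that case we have:

\begin{corollary}
\label{specialcor}
Let $P$ be any configuration of $3d-1$ points with coordinates in $\QQ(i)$. In time
polynomial in the same parameters, one can find, with probability at least
$1-\eps$, a general configuration $P'$ within $2^{-k}$ of $P$ and a rational curve of
degree $d$ through $P'$, to $k$ bits.
\end{corollary}

\section{Heights along a line of configurations}

We need a measure of size for an algebraic function of one variable which
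controls both its poles and its values. We use a version of Moriwaki's height
\cite{Mo}.

For a non-zero complex polynomial $G$ in any number of variables, let $L(G)$ be
the sum of the absolute values of its coefficients. Let $m(G)$ be its logarithmic
Mahler measure, that is, the mean of $\log|G|$ over the unit torus. Then $m$ is
additive under products, and $m(G)\ge0$ if $G$ has coefficients in $\ZZ[i]$. By
\cite{Ma},
\begin{equation}
\label{mahler}
m(G)\le\log L(G)\le m(G)+(\log2)\cdot(\hbox{sum of the partial degrees of $G$}).
\end{equation}

Let $R=\ZZ[i][t]$, a unique factorization domain, and let $K=\QQ(i)(t)$. Let $\shA$
be a finite product of finite field extensions of $K$, of total dimension $N$.
Then $\shA\otimes_K\CC(t)$ is the algebra of meromorphic functions on a compact
Riemann surface $\Gamma$, possibly disconnected, with a map
$\pi:\Gamma\rightarrow\PP^1$ of degree $N$. We write $\Gamma_t=\pi^{-1}(t)$.

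\begin{definition}
For $v\in\shA$, let $\chi_v\in R[T]$ be the primitive polynomial proportional to the
characteristic polynomial of $v$ over $K$, and let $a_v\in R$ be its leading
coefficient. The \emph{height} of $v$ is
\[
h(v)=\deg_t\chi_v+m(\chi_v).
\]
\end{definition}

The height is additive over the factors of $\shA$. We do not divide it by $N$, so
the bounds we seek have the form $h(v)\le BN$ with $B$ polynomially bounded.

\begin{lemma}
\label{heightlemma}
Let $v,v_1,\ldots,v_s\in\shA$.
\begin{enumerate}
\item $v$ has at most $h(v)$ poles on $\Gamma$, counted with multiplicity.
\item If $v$ is invertible, then $h(1/v)=h(v)$.
\item If $G\ne0$ is a polynomial over $\ZZ[i]$ of total degree at most $D$, then
\[
h(G(t,v_1,\ldots,v_s))\le D\Big(N+\sum_jh(v_j)\Big)+N\log L(G).
\]
\item For real $\sigma$, put
\[
I_\sigma(v)=\frac1{2\pi}\int_0^{2\pi}\sum_{\pi(\xi)=\exp(\sigma+i\theta)}\log^+|v(\xi)|\,d\theta.
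\]
Then $I_\sigma(v)\le(1+|\sigma|)h(v)$.
\item If $v$ has no pole on $\Gamma_0$, then $\sum_{\xi\in\Gamma_0}\log^+|v(\xi)|\le h(v)$.
The same holds for $\Gamma_\infty$.
\end{enumerate}
\end{lemma}

\proof
Let $v^{(1)},\ldots,v^{(N)}$ be the conjugates of $v$ in an algebraic closure of $K$.
For each prime $p$ of $R$, extend the valuation $\operatorname{ord}_p$ to this
closure. Gauss's lemma gives
\begin{equation}
\label{gauss}
\operatorname{ord}_pa_v=\sum_l\max(0,-\operatorname{ord}_pv^{(l)}),
\end{equation}
and Jensen's formula gives
\begin{equation}
\label{jensen}
m(\chi_v)=m(a_v)+I_0(v).
\end{equation}
By \eqref{gauss}, the number of poles of $v$ over finite $t$ is $\deg a_v$. The same
argument at $t=\infty$ shows that the number of poles there is
$\deg_t\chi_v-\deg a_v$. So $v$ has exactly $\deg_t\chi_v$ poles, proving (1). For
(2), $\chi_{1/v}$ is $\chi_v$ with its coefficients reversed.

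For (3), put $v_0=t$, so that $h(v_0)=N$, and let $g=G(v_0,\ldots,v_s)$. The polar
divisor of $g$ is at most $D$ times the sum of those of the $v_j$. By \eqref{gauss},
$a_g$ divides $\prod a_{v_j}^D$ in $R$, so $m(a_g)\le D\sum m(a_{v_j})$. Lastly,
$\log^+|g|\le\log L(G)+D\sum\log^+|v_j|$ at each point. Add these three estimates
and use \eqref{jensen}.

For (4), let $m_\sigma$ denote the Mahler measure with $t$ running over the circle
$|t|=\exp\sigma$. Then $I_\sigma(v)=m_\sigma(\chi_v)-m_\sigma(a_v)$. Both terms are
non-decreasing in $\sigma$, with slope at most $\deg_t\chi_v$. So
$I_\sigma(v)\le m(\chi_v)+|\sigma|\deg_t\chi_v$.

In (5), $a_v(0)$ is a non-zero Gaussian integer by \eqref{gauss}. So the sum is at
most $m(\chi_v(0,T))$, which is at most $m(\chi_v)$ by subharmonicity. Replacing $t$
by $1/t$ does not change $h$, and this gives the statement at $\infty$.
\qed

\medskip

We now return to rational curves. The only deep arithmetic input is Zhang's
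inequality for the essential minimum \cite{Zh}. For hypersurfaces in a torus,
whose normalized height is the Mahler measure \cite{DP}, it reads as follows.

\begin{theorem}[Zhang]
\label{zhang}
Let $\Psi$ be a primitive, absolutely irreducible polynomial over $\ZZ$ in $s$
variables, defining a non-empty hypersurface in $\mathbb{G}_m^s$. Suppose that the
algebraic points of absolute logarithmic Weil height at most $\mu$ are Zariski dense
in this hypersurface. Then $m(\Psi)\le s\,\mu\deg\Psi$.
\end{theorem}

\begin{lemma}
\label{Philemma}
For each $j\ge4$ there is $\Phi_j\in\ZZ[x_1,y_1,\ldots,x_n,y_n,T]$ such that:
\begin{enumerate}
\item For general $P$, the polynomial $\Phi_j(P,T)$ is a non-zero multiple of
$\prod_{u\in\ev^{-1}(P)}(T-z_j(u))$.
\item $\deg\Phi_j/N_d$ and $\log L(\Phi_j)/N_d$ are bounded by a polynomial in $d$.
\end{enumerate}
\end{lemma}

\proof
The push-forward of $[\Mbar]$ under $(\ev,z_j)$ is a multiple of a geometrically
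irreducible hypersurface in $(\PP^2)^n\times\PP^1$, defined over $\QQ$. Let
$\Phi_j=\Psi^a$ be its primitive equation in affine coordinates, with $\Psi$
irreducible. Property (1) holds because $\ev$ is finite and \'etale near a general
configuration. The degree of this divisor in the last factor is $N_d$. Its degree
in the $l$-th factor is the integral in Lemma \ref{degreelemma}. So
\[
\deg\Phi_j\le(18dn+1)N_d.
\]

Now drop the normalizations of \S 1, and let the coefficients of $f_0,f_1,f_2$ and
the points $z_1,\ldots,z_n$ all be roots of unity. Such choices are Zariski dense in
a parameter space which dominates $\Mbar$. So they give a dense set of points on the
hypersurface. At such a point, each $x_l$ and $y_l$ is a ratio of two algebraic
integers whose conjugates have absolute value at most $d+1$. The cross-ratio is a
ratio of two whose conjugates have absolute value at most $4$. The point therefore
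has height at most $\mu=2n\log(d+1)+\log4$. By Theorem \ref{zhang},
$m(\Phi_j)\le(2n+1)\mu\deg\Phi_j$. Now apply \eqref{mahler}.
\qed

\medskip

Let $P^1$ be any configuration with coordinates in $\QQ(i)$, and put
\begin{equation}
\label{line}
P(t)=\frac{P^0+tP^1}{1+t}.
\end{equation}
As $P(0)=P^0$ is general, the fibre of $\ev$ over the $K$-point $P(t)$ lies in
$\shM$ and is \'etale of degree $N=N_d$ over $K$. Let $\shA$ be its coordinate ring.
It is generated by the coordinates of a tautological solution
$u\in\shA^{6d-1}$ of the system $E_{P^0}+tE_{P^1}$.

\begin{proposition}
\label{heightprop}
Every coordinate of $u$ has height at most $BN_d$, where $B$ is bounded by a
polynomial in $d$ and the bit length of $P^1$.
\end{proposition}

\proof
Let $q$ be a common denominator for the coordinates of $P^1$. Consider
\[
(q(1+t))^{\deg\Phi_j}\,\Phi_j(P(t),T)\in R[T].
\]
By Lemma \ref{Philemma}, (1), this is a non-zero multiple of $\chi_{z_j}$, and by
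Gauss's lemma the factor lies in $R$. By Lemma \ref{Philemma}, (2), its degree in
$t$ and its $\log L$ are at most $N_d$ times a polynomially bounded quantity. This
proves the claim for the $z_j$.

Once the $z_j$ are given, the equations \eqref{system} are linear in
$f=(f_0,f_1,f_2)$. At a point of $\shM$ they have only one solution. Indeed, if $g$ is
another, then each $f_lg_{l'}-f_{l'}g_l$ is a form of degree $2d$ with $3d-1>2d$ zeros,
so it vanishes. Since $f$ has no base point, $g$ is a constant multiple of $f$, and
the normalization gives $g=f$.

So in each factor of $\shA$, Cramer's rule writes a coefficient of $f$ as a ratio of
two determinants of size $3d+3$. These are polynomials over $\ZZ[i]$ in $t$ and the
$z_j$, with polynomially bounded degree and $\log L$. Apply Lemma \ref{heightlemma},
(2) and (3), in each factor, and add the results.
\qed

\section{Continuation of the solutions}

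The next theorem concerns an arbitrary pencil of polynomial systems. Its point is
that the running time does not depend on the number $N$ of solutions.

\begin{theorem}
\label{transport}
Let $E^0$ and $E^1$ be systems of $r$ polynomials over $\ZZ[i]$ in $r$ unknowns, given
as lists of monomials. Let $\shA$, $\Gamma$ and $N$ be as at the start of \S 4. Suppose
that:
\begin{enumerate}
\item $\shA$ is generated over $K$ by a solution $u=(u_1,\ldots,u_r)$ of $E^0+tE^1$.
\item $u$ has no pole on $\Gamma_0$ or $\Gamma_\infty$. The Jacobian determinant $J_0$ of
$E^0$ has no zero on $\Gamma_0$, and the Jacobian determinant $J_1$ of $E^1$ has no zero
on $\Gamma_\infty$.
\item $h(u_j)\le BN$ for all $j$.
\end{enumerate}
Let $\Lambda$ be a given bound for $r$, $B$, $k$, $1/\eps$, and the degrees and bit
lengths of $E^0$ and $E^1$. Then there are a polynomially bounded integer $Q$,
bijections
\[
\beta_1,\ldots,\beta_Q:\Gamma_0\rightarrow\Gamma_\infty,
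\]
and a deterministic algorithm, running in time polynomial in $\Lambda$, with the
following property. For all but at most $\eps QN$ of the pairs
$(l,\xi)\in\{1,\ldots,Q\}\times\Gamma_0$, the algorithm computes $u(\beta_l(\xi))$ to $k$
bits from $l$ and polynomially many bits of $u(\xi)$.
\end{theorem}

In the proof, all polynomial bounds are in terms of $\Lambda$. We first record the
crude form of Newton's method which we need. All systems in the next lemma are
linear combinations of $E^0$ and $E^1$.

\begin{lemma}
\label{newton}
Given a polynomially bounded $M$, there is $\eta\in(0,1)$, with $\log(1/\eta)$
polynomially bounded, such that the following holds. Let $u^*$ be a zero of a system
$G$. Suppose that $u^*$, the coefficients of $G$ and $1/\det G'(u^*)$ are all bounded by
$\exp M$. Then each system $\tilde G$ whose coefficients are within $\eta$ of those of
$G$ has a unique zero within $\sqrt\eta$ of $u^*$. This zero depends holomorphically on
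$\tilde G$. If $\tilde G$ has polynomially bounded bit length, the zero can be computed
to $b$ bits, in time polynomial in $\Lambda$ and $b$, from any approximation $\tilde u$
within $\eta$ of $u^*$.
\end{lemma}

\proof
There is $H\ge1$, with $\log H$ polynomially bounded, such that
$\|G'(u^*)^{-1}\|\le H$ and such that, on the unit ball about $u^*$, we have
$\|\tilde G''\|\le H$ and $\|\tilde G-G\|_{C^1}\le H\eta$. Take
$\sqrt\eta\le1/(10H^2)$ and put $A=\tilde G'(\tilde u)$. Then $\|A^{-1}\|\le2H$. On the
ball of radius $\sqrt\eta$ about $u^*$, the map $u\mapsto u-A^{-1}\tilde G(u)$ has
derivative at most $4H^2\sqrt\eta<1/2$. It moves $u^*$ by at most
$2H^2\eta<\sqrt\eta/2$. So it is a contraction of this ball, and we iterate it with
rounding.
\qed

\medskip

\emph{Proof of Theorem \ref{transport}.}

\medskip
\emph{Step 1. There are few singular points.} Let $J\in\shA$ be the Jacobian
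determinant of $E^0+tE^1$ at $u$. Every component of $\Gamma$ meets both $\Gamma_0$ and
$\Gamma_\infty$, so $J$, $J_0$ and $J_1$ are invertible in $\shA$. By implicit
differentiation, $du_j/dt$ and $d(1/J)/dt$ are polynomials over $\ZZ[i]$ in $t$, $u$
and $1/J$, with polynomially bounded degree and $\log L$. By Lemma
\ref{heightlemma}, there is a polynomially bounded $B_1\ge 1$ such that the heights of
all the functions
\[
u_j,\quad 1/J,\quad 1/J_0,\quad 1/J_1,\quad du_j/dt,\quad d(1/J)/dt
\]
have sum at most $B_1N$.

Let $\Sigma\subseteq\pi^{-1}(\CC^\times)$ be the set of poles of the $u_j$ and of $1/J$.
Write $e_\xi$ for the ramification index of $\pi$ at $\xi$. If $\xi\notin\Sigma$, the
implicit function theorem shows that $u$ is a holomorphic function of $t$ near $\xi$
(of $1/t$, if $\xi\in\Gamma_\infty$). Since $u$ generates $\shA$, it follows that
$e_\xi=1$. In particular, $\Gamma_0$ and $\Gamma_\infty$ have $N$ points each.

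If a function $v$ has a pole at $\xi\in\Sigma$, then $dv/dt$ has a pole there of order
greater than $e_\xi$. So Lemma \ref{heightlemma}, (1), gives
\begin{equation}
\label{budget}
\sum_{\xi\in\Sigma}e_\xi\le B_1N.
\end{equation}

\medskip
\emph{Step 2. Most sheets over a sector are regular.} Put $Q=\lceil4B_1/\eps\rceil$,
$\phi=1/(4Q)$, and $\omega_l=1+il/Q$ for $1\le l\le Q$. The open sectors
\[
S_l=\{t\in\CC^\times:|\arg t-\arg\omega_l|<\phi\}
\]
are pairwise disjoint. Call a connected component of $\pi^{-1}(S_l)$ a \emph{sheet} if
it contains no point of $\Sigma$. As $S_l$ is simply connected, a sheet maps
isomorphically onto $S_l$.

Let $U$ be any other component. Its Euler characteristic is at most $1$, so the
Riemann--Hurwitz formula gives
\[
\deg(U\rightarrow S_l)\le1+\sum_{\xi\in U}(e_\xi-1)\le\sum_{\xi\in U\cap\Sigma}e_\xi.
\]
By \eqref{budget}, the degrees of all such components, over all $l$, add up to at most
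$B_1N\le\eps QN/4$. Hence there are at least $(1-\eps/4)QN$ sheets.

A sheet over $S_l$ tends to a point of $\Gamma_0$ as $t\rightarrow0$, and to a point of
$\Gamma_\infty$ as $t\rightarrow\infty$. Since $\pi$ is unramified over $0$ and $\infty$,
different sheets over $S_l$ have different endpoints. So they define a partial
bijection from $\Gamma_0$ to $\Gamma_\infty$. Extend it arbitrarily to a bijection
$\beta_l$. On a given sheet we regard $u$ as a function $u(t)$.

\medskip
\emph{Step 3. Most sheets are of moderate size.} Put $M_0=4B_1/\eps$. By Lemma
\ref{heightlemma}, (5), we have $\|u\|,|1/J_0|\le\exp M_0$ at all but $\eps N/4$ points of
$\Gamma_0$. The same holds on $\Gamma_\infty$, with $J_1$ in place of $J_0$. Discard the
sheets having an exceptional endpoint. There are at most $\eps QN/2$ of them.

Increase $M_0$ so that $\exp M_0$ also bounds the coefficients of $E^0$ and $E^1$, and
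let $\eta_0$ be given by Lemma \ref{newton} for $M_0$. By that lemma, analytic
continuation and the Schwarz lemma, there is a polynomially bounded integer $L\ge1$
such that the following hold on each remaining sheet.
\begin{itemize}
\item[(a)] For $|t|\le2^{1-L}$, the system $E^0+tE^1$ is within $\eta_0$ of $E^0$, and $u(t)$
is its unique zero within $\sqrt{\eta_0}$ of $u(0)$.
\item[(b)] For $|t|\ge2^L$, we have $\|u(t)-u(\infty)\|\le\eta_0/2$.
\end{itemize}

To control the middle range, write $t=\exp(\sigma+i\theta)$ and put
\[
\ell=\log^+|1/J|+\sum_j\log^+|u_j|.
\]
By Lemma \ref{heightlemma}, (4), the integral of $\ell\,d\sigma\,d\theta$ over the part of
$\Gamma$ where $|\sigma|\le L+2$ is at most $B_2N$, with $B_2=2\pi(2L+4)(L+3)B_1$. The
sheets are disjoint and $\ell\ge0$. So, after discarding at most $\eps QN/4$ more sheets,
we may assume that each sheet contributes at most $4B_2/\eps$ to this integral.

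On a sheet, $\ell$ is subharmonic. Apply the mean value inequality on discs of radius
$\phi/2$ in the coordinate $\sigma+i\theta$. We obtain a polynomially bounded $M$ such
that:
\begin{itemize}
\item[(c)] $\|u\|$ and $|1/J|$ are at most $\exp M$ on the region $|\sigma|\le L+1$,
$|\theta-\arg\omega_l|\le\phi/2$.
\end{itemize}
We may assume that the coefficients of $E^0+tE^1$ obey the same bound on this region.
Let $\eta$ be given by Lemma \ref{newton} for $M$.

At least $(1-\eps)QN$ sheets remain, and they correspond to distinct pairs $(l,\xi)$. All
the constants above can be computed in advance from $\Lambda$. It is now enough to
describe a procedure which succeeds on each sheet satisfying (a), (b) and (c). On other
inputs we simply stop it after the same amount of time.

\medskip
\emph{Step 4. Following a sheet.} Put
\[
t_s=2^{-L}(1+\phi/100)^s\,\omega_l\qquad(s=0,1,2,\ldots),
\]
stopping at the first $s$ with $|t_s|\ge2^L$. There are polynomially many of these points,
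and they lie in $\QQ(i)$ and have polynomial bit length. By (a), we can compute $u(t_0)$ to
within $\eta$ from an approximation of $u(0)$.

Suppose that we know $u(t_s)$ to within $\eta$. The disc of radius $\varrho=\phi|t_s|/4$
about $t_s$ lies in the region of (c), and $|t_{s+1}-t_s|=\varrho/25$. Let $p$ be the
least positive integer with
\[
2\exp(M)\,12^{-p}\le\eta/4.
\]
Choose a positive rational $\tau$, of polynomial bit length, so small that the nodes
$t_s+j\tau$, $0\le j<p$, lie within $\varrho/25$ of $t_s$, and the systems at these nodes lie
within $\eta$ of the system at $t_s$. By Lemma \ref{newton} and analytic continuation, we
can compute $u$ at all the nodes to any polynomial number of bits.

Let $g$ be the polynomial of degree less than $p$ which interpolates $u$ at the nodes.
Hermite's formula gives
\[
u(t_{s+1})-g(t_{s+1})=\frac1{2\pi i}\oint_{|t-t_s|=\varrho}
\frac{u(t)}{t-t_{s+1}}\prod_{j=0}^{p-1}\frac{t_{s+1}-t_s-j\tau}{t-t_s-j\tau}\,dt.
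\]
Each factor of the product has absolute value at most $2/24$. So, by (c) and the choice of
$p$, the error is at most $\eta/4$.

The value $g(t_{s+1})$ is a linear combination of the values of $u$ at the nodes. The
Lagrange coefficients are at most $(\varrho/\tau)^p$ in absolute value, and the logarithm of
this bound is polynomially bounded. So we can compute $g(t_{s+1})$ to within $\eta/4$ in
polynomial time. After rounding, we know $u(t_{s+1})$ to within $\eta$. Note that the
required precision is the same at every step, so errors do not accumulate.

At the last point $t_s$, use Lemma \ref{newton} to compute $u(t_s)$ to within $\eta_0/2$. By
(b), the result is within $\eta_0$ of $u(\infty)=u(\beta_l(\xi))$. One more application of
the lemma, to $E^1$, gives this vector to $k$ bits.
\qed

\medskip

\emph{Proof of Theorem \ref{maintheorem}.}
Take $P^1=P$ in \eqref{line}, and let $E^0$ and $E^1$ be $E_{P^0}$ and $E_{P^1}$ multiplied by
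the same common denominator. Both configurations are general, so $\ev$ is finite and
\'etale near each. Hence $\Gamma_0=\ev^{-1}(P^0)$, $\Gamma_\infty=\ev^{-1}(P)$, and hypotheses
(1) and (2) of Theorem \ref{transport} hold. Hypothesis (3) is Proposition
\ref{heightprop}.

Generate a uniform phased diagram $\shD$ by Proposition \ref{sampler}, and choose $l$
uniformly and independently in $\{1,\ldots,Q\}$. By Theorem \ref{lifting}, the point
$\xi=u(\shD)$ is uniform in $\Gamma_0$, and we can compute it to the required precision. Now
run the algorithm of Theorem \ref{transport} on $(l,\xi)$. Each $\beta_l$ is a bijection, so
$\beta_l(\xi)$ is uniform in $\ev^{-1}(P)$. With probability at least $1-\eps$, it is
computed to $k$ bits.
\qed

\medskip

\emph{Proof of Corollary \ref{specialcor}.}
Again take $P^1=P$. Proposition \ref{heightprop} does not require $P^1$ to be general. The
Jacobian $J$, the differences of the finite marked points $z_j$, and the resultant of $f_0$
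and $f_1$ as forms of degree $d$ are all non-zero on $\Gamma_0$. (For the resultant, recall
that the function $X$ in \S 3 has $d$ poles.) So they are invertible in $\shA$.

Suppose that $t\ne-1$, and that neither their inverses nor the $u_j$ have a pole on
$\Gamma_t$. Then $\Gamma_t$ gives $N_d$ distinct non-degenerate solutions in $\shM$, and $P(t)$
is general by Lemma \ref{generallemma}. By Lemma \ref{heightlemma}, the number of excluded
values of $t$ is at most a polynomial multiple of $N_d$, so its logarithm is polynomially
bounded.

Choose an integer $t$ uniformly between $2^b$ and $2^{b+1}$, with $b$ sufficiently large but
polynomially bounded. Then $P'=P(t)$ lies within $2^{-k}$ of $P$, and it is general with
probability at least $1-\eps/2$. Apply Theorem \ref{maintheorem} to $P'$, with $\eps/2$ in
place of $\eps$.
\qed

\section{Generalizations}

We comment briefly on what else the method gives, and on what it does not.

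Since the curve produced is almost uniformly distributed, one can estimate statistics of all
$N_d$ curves without listing them. For example, suppose that $P$ is real. By the uniqueness
in Lemma \ref{newton}, the endpoint of a sheet retained in Step 3 is either real or has
imaginary part at least $\sqrt{\eta_0}/2$. So the proportion of real curves through $P$ can be
estimated in polynomial time, with any inverse polynomial additive error.

For another enumerative problem, our argument needs three inputs. The first is a fibre whose
points can be sampled and computed. The second is an analogue of Lemma \ref{degreelemma}. The
third is a dense set of points of small height in the moduli space. For rational curves in
$\PP^r$ the third is immediate, and we expect floor diagrams and the associativity equations to
provide the other two, but we have not proved this. For plane curves of arbitrary genus there
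are two difficulties. The floor diagrams are no longer trees, so the recursion of \S 2 does not
apply, and the parameterization used in Lemma \ref{Philemma} is not available.

The case of most interest for mirror symmetry is that of rational curves on a Calabi--Yau
threefold, starting from a toric degeneration. There one meets an earlier obstacle: it is not
known that the curves are isolated. We leave this for others.

\end{document}
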